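\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfb}{\mathfrak{B}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Sp}_{\mathrm{c}}}
\newcommand{\Gmin}{G_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
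\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cc}[1]{\overline{[#1]}^{\,a}}
\newcommand{\scc}[1]{\overline{\overline{[#1]}}^{\,a}}

\title{Classification of conjugate classes of sectors and of the backgrounds
which remove velocity superselection in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cadamuro and Dybalski associated with a sector of the photon CCR algebra $\mfa$ a conjugate and a
second conjugate class. These depend on a group $G\subset\Aut(\mfa)$ and on a background $a\in G$.
They proved that the classes of an electron do not depend on its momentum if $a$ is an infravacuum
automorphism. We compute the classes of all sectors, for all backgrounds, when $G=\Aut(\mfa)$.
It follows that the classes of two distinct momenta coincide if and only if the background sector
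differs from both electron sectors. For the Kraus-Polley-Reents background, the class of the electron
consists of all sectors in the orbit of the vacuum which agree asymptotically with the vacuum on weakly
null sequences of test functions, except for the background sector itself. It contains every other
sector which is Fock away from zero photon momentum. This settles a question left open by Cadamuro and
Dybalski. We also give a necessary and sufficient condition on a Bogoliubov background to remove
velocity superselection for every group admitted in their work. The main tool is a transitivity theorem
for sectors of the non-separable algebra $\mfa$.
\end{abstract}

\section{Introduction}

The soft photons which accompany an electron keep a record of its velocity. Plane-wave configurations
with different momenta $P$ therefore define different superselection sectors $x_P$ of the algebra $\mfa$
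of the electromagnetic field. This effect is called velocity superselection, and it is well established
in non-relativistic models \cite{Fr73,CF07,CFP09,CD19}. As the details of soft-photon clouds escape
observation, one would like to collect sectors into coarser classes. The charge classes of
\cite{Bu82,BR14} achieve this with the help of locality, see also \cite{CD20}. Here we study the
group-theoretic proposal of Cadamuro and Dybalski \cite{CD19}.

Let $x_0$ be the vacuum sector, $G\subset\Aut(\mfa)$ a group acting on sectors from the right, $G_{x_0}$
the stabilizer of $x_0$ and $a\in G$ a \emph{background}. The \emph{conjugate class} and the
\emph{second conjugate class} of a sector $x=x_0\cdot g$, $g\in G$, are
\begin{equation}\label{classes}
\cc{x}=x_0\cdot a\,g^{-1}\,G_{x_0}\,a,\qquad \scc{x}=x\cdot a^{-1}\,G_{x_0}\,a,
\end{equation}
see \cite[Definition 2.3, Lemma 2.4]{CD19}. Sectors outside $x_0\cdot G$ have empty classes. The main
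result on QED in that work, \cite[Theorem 4.5]{CD19}, applies to any $G$ which contains the group
$\Gmin$ of inhomogeneous Bogoliubov automorphisms. It treats two kinds of backgrounds. If $a$ is an
infravacuum automorphism, such as that of Kraus, Polley and Reents \cite{KPR77}, then the classes of all
$x_P$ coincide. If $a$ is unitarily implemented in the vacuum representation, then the classes for $P=0$
and $P\neq0$ differ. The first statement rests on a sufficient condition, namely that $a$ lies in a
\emph{relative normalizer}. Biadasiewicz and Dybalski \cite{BD21} later verified this condition for the
relativistic massless scalar field, with $G$ the full automorphism group. It is also shown in
\cite[Theorem 2.9(c)]{CD19} that the second conjugate class of $x$ contains $x\cdot S$, where $S$ is a
group of coherent soft-photon dressings. The size of the classes, and in particular whether this
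inclusion is an equality, is posed as an open problem in \cite[Section 7]{CD19}.

We solve this problem for $G=\Aut(\mfa)$ and replace the sufficient condition by a necessary and
sufficient one. A coherent dressing multiplies the Weyl operator $W(f)$ by a phase which is continuous
in $f$. Let $D$ be the group of automorphisms which multiply $W(f)$ by a \emph{unitary operator} which
is norm continuous in $f$. Let $K$ be the group generated by $D$ and by the Bogoliubov automorphisms
whose antilinear part is compact away from zero momentum (Definition~\ref{def-groups}).
Our main general result, Theorem~\ref{main}, says that for every background $a$ and every sector
$x\neq x_0\cdot a$ in the orbit of the vacuum
\begin{equation}\label{intro-formula}
\scc{x}=(x\cdot a^{-1}Ka)\setminus\{x_0\cdot a\}.
\end{equation}
There is a similar formula for $\cc{x}$, and both extend to all groups $G\supset D$. For the electron we
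obtain in Theorem~\ref{qed} that, for $P\ne P'$ and with no assumption on the background,
\begin{equation}\label{intro-iff}
\cc{x_P}=\cc{x_{P'}}\quad\Leftrightarrow\quad\scc{x_P}=\scc{x_{P'}}
\quad\Leftrightarrow\quad x_0\cdot a\notin\{x_P,x_{P'}\}.
\end{equation}
For the Kraus-Polley-Reents background the class of the electron is
$(x_0\cdot D)\setminus\{x_0\cdot a\}$. We describe this set by a simple condition on expectation values
of Weyl operators, and show that it is strictly larger than $x_0\cdot S$.

For smaller groups (\ref{intro-iff}) can fail. In Theorem~\ref{small} we characterize the symplectic
maps $T$ whose Bogoliubov automorphisms merge the classes of all momenta for \emph{every}
$G\supset\Gmin$. They are those for which the soft-photon clouds $v_P$ satisfy
$|\mathrm{Im}\lan v_P,f\ran|\le C_P(\|f\|+\|Tf\|)$. We also show that, for all these groups, already the
trivial background merges the classes of all non-zero momenta. Thus the restriction to $P=0$ in
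\cite[Theorem 4.5(a)]{CD19} cannot be removed.

Behind (\ref{intro-formula}) stands the construction of an automorphism which moves one sector to a
prescribed place while keeping another one fixed. Transitivity theorems for pure states go back to Powers
\cite{Po67}. They were proved for algebras with a funnel of type I factors by Takesaki \cite{Ta70}, whose
result is used in \cite{BD21}, and for separable algebras by Futamura, Kataoka and Kishimoto \cite{FKK01}
and Kishimoto, Ozawa and Sakai \cite{KOS03}. A version for several sectors at once appears in
\cite[Section 7]{FKK01}. We borrow the back-and-forth scheme of these works. Their theorems do not apply
to the CCR algebra, which is not separable, and transitivity can fail without separability
\cite{KOS03,Fa10}. Indeed, our results show that $\Aut(\mfa)$ is not doubly transitive on the orbit of
the vacuum. To cope with this we control commutators with $W(f)$ uniformly over infinite dimensional
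balls of test functions, rather than over finite sets.

In Section~\ref{sec-classes} we derive the classification from two propositions, and in
Section~\ref{sec-qed} we apply it to QED. The first proposition describes the automorphisms of $\mfa$
and is proved in Section~\ref{sec-aut}. The second is the transitivity result, proved in
Section~\ref{sec-trans}. Three lemmas on Fock space are collected in the Appendix.

\section{Conjugate classes for the canonical commutation relations}\label{sec-classes}

\subsection{Orbits and double cosets}

A \emph{sector} of a unital $C^*$-algebra $\mfa$ is an orbit $[\om]$ of a pure state under the inner
automorphisms. Two pure states lie in the same sector iff their GNS representations are unitarily
equivalent. Automorphisms act by $[\om]\cdot g=[\om\circ g]$, and we write $gg'$ for $g\circ g'$.
Let $x_0$, $G$, $a$ be as in (\ref{classes}) and put $y:=x_0\cdot a$. Since $a^{-1}G_{x_0}a=G_y$, the
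second conjugate classes are the orbits of the stabilizer $G_y$ in $x_0\cdot G$.

\begin{lemma}\label{cosets}
Let $x=x_0\cdot g$ and $x'=x_0\cdot g'$, where $g,g'\in G$.
\begin{enumerate}
\item[(a)] $\cc{x}=\cc{x'}$ iff $\scc{x}=\scc{x'}$.
\item[(b)] The sector $\bar x:=x_0\cdot ag^{-1}a$ satisfies $\cc{x}=\scc{\bar x}$, and $\bar x=y$ iff $x=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{classes}), the conjugate class of $x$ determines, and is determined by, the double coset
$G_{x_0}ag^{-1}G_{x_0}$. The second conjugate class corresponds in the same way to
$G_{x_0}ga^{-1}G_{x_0}$. These two sets are inverse to each other, which gives (a). The identity in (b)
is read off from (\ref{classes}), and $\bar x=y$ means $x_0\cdot ag^{-1}=x_0$, that is, $y=x$.
\end{proof}

\subsection{The CCR algebra and its dressing automorphisms}

Let $\mfh=L^2_{\mathrm{tr}}(\mathbb{R}^3;\mathbb{C}^3)$ be the space of transverse one-photon wave
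functions. Let $\mfh_m$, $m=1,2,\dots$, be the subspace of functions vanishing for $|k|\le 1/m$. As in
\cite{CD19}, we equip $\mcL:=\bigcup_m\mfh_m$ with the symplectic form $\si(f,h)=\mathrm{Im}\lan f,h\ran$,
and $\mfa$ is the $C^*$-algebra generated by unitaries $W(f)$, $f\in\mcL$, with
\[
W(f)W(h)=e^{-i\si(f,h)}W(f+h),\qquad W(f)^*=W(-f).
\]
It is simple and has a tracial state $\tau$ with $\tau(W(f))=0$ for $f\ne0$. We identify $\mfa$ with its
image in the vacuum representation $\pi_0$ on the Fock space $\mcF=\mcF(\mfh)$. There
$W(f)=e^{a^*(f)-a(f)}$ makes sense for all $f\in\mfh$. The vacuum vector is $\Omega$, the vacuum state is
given by $\om_0(W(f))=e^{-\|f\|^2/2}$, and $x_0:=[\om_0]$.

Let $\Sp(\mcL)$ be the group of real-linear symplectic bijections of $\mcL$, and $\mcL^*$ the algebraic
real dual of $\mcL$. For $T\in\Sp(\mcL)$, a character $\chi$ of the discrete additive group $\mcL$, and
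$v\in\mcL^*$ we have the automorphisms
\[
\al_T(W(f))=W(Tf),\quad \al_\chi(W(f))=\chi(f)W(f),\quad \al_v(W(f))=e^{-2i(v,f)}W(f).
\]
The products $\al_T\al_v$ form the group $\Gmin$, which is denoted $\al_{\mathrm{ISp}(\mcL)}$ in \cite{CD19}.

We call a sequence in $\mcL$ \emph{norm null}, resp.\ \emph{weakly null}, if it lies in one of the spaces
$\mfh_m$ and tends to zero in norm, resp.\ weakly. Put $\ga_f:=\Ad W(f)$. From
$\ga_f(W(h))=e^{-2i\si(f,h)}W(h)$ we see that $f\mapsto\ga_f(A)$ is norm continuous for each $A\in\mfa$.
We also see that $W(f_n)$ is a central sequence, i.e., $\|[W(f_n),A]\|\to0$ for all $A\in\mfa$, whenever
$f_n$ is weakly null.

\begin{definition}\label{def-groups}
For $\be\in\Aut(\mfa)$ put $p_\be(f):=\|\be(W(f))-W(f)\|$. We define
\begin{align*}
D&:=\{\,\be\in\Aut(\mfa)\,|\,p_\be(f_n)\to0\text{ for every norm null sequence }f_n\,\},\\
\Spc(\mcL)&:=\{\,T\in\Sp(\mcL)\,|\,Ti-iT\text{ is compact on each }\mfh_m\,\},\\
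K&:=\{\,\be\al_T\,|\,\be\in D,\ T\in\Spc(\mcL)\,\}.
\end{align*}
The elements of $D$ are called dressing automorphisms.
\end{definition}

Since $p_{\be\be'}\le p_\be+p_{\be'}$ and $p_{\be^{-1}}=p_\be$, the set $D$ is a group. It contains the
inner automorphisms, and all $\al_\chi$ for which $\chi$ is continuous on each $\mfh_m$. For $\be\in D$
the unitaries $u_f:=\be(W(f))W(f)^*$ satisfy
\begin{equation}\label{cocycle}
u_{f+h}=\be(W(f))\,u_h\,W(f)^*=u_f\,\ga_f(u_h),\qquad \|u_{f+h}-u_f\|=p_\be(h).
\end{equation}
So they form a cocycle which is norm continuous on each $\mfh_m$, and $p_\be$ is subadditive.
The following facts are proved in Section~\ref{sec-aut}.

\begin{proposition}\label{aut}
\begin{enumerate}
\item[(a)] Every $T\in\Sp(\mcL)$ maps each $\mfh_m$ boundedly into some $\mfh_k$.
\item[(b)] Every automorphism of $\mfa$ has the form $\be\al_T\al_\chi$ with $\be\in D$, $T\in\Sp(\mcL)$
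and a character $\chi$. The subgroup $D$ is normal in $\Aut(\mfa)$.
\item[(c)] If $\be\in D$, then $p_\be(f_n)\to0$ for every weakly null sequence $f_n$.
\end{enumerate}
\end{proposition}

By (a), $\Spc(\mcL)$ is a group. By (b), so is $K$.

\subsection{Classification of conjugate classes}

\begin{definition}
A pure state $\om$ is essentially Fock if
\[
\om(W(f_n))-e^{-\|f_n\|^2/2}\to0\quad\text{for every weakly null sequence }f_n.
\]
It is locally Fock if, for each $m$, its restriction to $\mfa_m:=C^*(W(f)\,|\,f\in\mfh_m)$ is given by a
density matrix on $\mcF(\mfh_m)$. We write $Y$ for the set of essentially Fock sectors in
$x_0\cdot\Aut(\mfa)$.
\end{definition}

Both properties depend only on the sector: the first because $W(f_n)$ is a central sequence, the second
because $\bigcup_m\mfa_m$ is dense in $\mfa$. Locally Fock sectors describe arbitrary soft-photon clouds,
coherent or not. The next proposition is the core of the paper. It is proved in Section~\ref{sec-trans}.

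\begin{proposition}\label{trans}
\begin{enumerate}
\item[(a)] Let $\theta\in D$, or $\theta=\al_T$ with $T\in\Spc(\mcL)$. For any sector
$y\notin\{x_0,x_0\cdot\theta\}$ there is $\be\in D$ such that $x_0\cdot\be=x_0\cdot\theta$ and $y\cdot\be=y$.
\item[(b)] Every locally Fock sector belongs to $x_0\cdot D$.
\end{enumerate}
\end{proposition}

We first use it to identify $K$. Let $T_\pm:=\frac12(T\mp iTi)$ be the complex-linear and the antilinear
part of $T\in\Sp(\mcL)$. The identity $\si(Tf,Tif)=\|f\|^2$ and the parallelogram law give
\begin{equation}\label{Tpm}
\|T_+f\|^2-\|T_-f\|^2=\|f\|^2,\qquad \|Tf\|^2+\|Tif\|^2=2\|f\|^2+4\|T_-f\|^2.
\end{equation}

\begin{lemma}\label{K}
For $\theta\in\Aut(\mfa)$ the following are equivalent: (i) $\theta\in K$; (ii) $x_0\cdot\theta\in x_0\cdot D$;
(iii) $x_0\cdot\theta$ is essentially Fock. In particular, $Y=x_0\cdot D=x_0\cdot K$.
\end{lemma}
\begin{proof}
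There are more than two sectors, so Proposition~\ref{trans}(a) and the normality of $D$ give
(i)$\Rightarrow$(ii). Proposition~\ref{aut}(c) gives (ii)$\Rightarrow$(iii). Assume (iii), write
$\theta=\be\al_T\al_\chi$ and let $f_n$ be weakly null. Then $Tf_n$ is weakly null, so by
Proposition~\ref{aut}(c)
\[
\om_0(\theta(W(f_n)))-\chi(f_n)e^{-\|Tf_n\|^2/2}\to0.
\]
As $f_n$ and $Tf_n$ are bounded, (iii) yields $\|Tf_n\|^2-\|f_n\|^2\to0$ and $\chi(f_n)\to1$.
Hence $\al_\chi\in D$. Using also the sequence $if_n$, we get $\|T_-f_n\|\to0$ from (\ref{Tpm}).
Thus $T\in\Spc(\mcL)$ and $\theta\in K$.
\end{proof}

Recall that unitary implementability of $\al_T$ requires $T_-$ to be Hilbert-Schmidt \cite{Sh62}. By
Lemma~\ref{K}, implementability up to a dressing automorphism is equivalent to compactness of $T_-$ on
each $\mfh_m$. We can now state our main general result.

\begin{theorem}\label{main}
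Let $G$ be a group with $D\subset G\subset\Aut(\mfa)$. Let $a,g\in G$ be arbitrary and put
$y:=x_0\cdot a$, $x:=x_0\cdot g$.
\begin{enumerate}
\item[(a)] If $x=y$, then $\cc{x}=\scc{x}=\{y\}$. Otherwise
\[
\cc{x}=\big(x_0\cdot ag^{-1}(K\cap G)a\big)\setminus\{y\},\qquad
\scc{x}=\big(x\cdot a^{-1}(K\cap G)a\big)\setminus\{y\}.
\]
In particular, $\scc{x}\supset(x\cdot D)\setminus\{y\}$ for $x\ne y$.
\item[(b)] If $x\neq y$ are both essentially Fock, then $\cc{x}=\scc{x}=Y\setminus\{y\}$. This set
contains all locally Fock sectors other than $y$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Lemma~\ref{cosets}(b) it suffices to treat $\scc{x}=x\cdot G_y$. The case $x=y$ is clear, so let
$x\ne y$. For any sector $z=x_0\cdot\theta\neq y$, $\theta\in\Aut(\mfa)$, we have
\begin{equation}\label{two-trans}
z\cdot D_y=(z\cdot D)\setminus\{y\},
\end{equation}
where $D_y$ is the stabilizer of $y$ in $D$. For $z=x_0$ this is Proposition~\ref{trans}(a). In general
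one applies this case to $y\cdot\theta^{-1}$ and conjugates by $\theta$, using that $D$ is normal.

Lemma~\ref{K} gives $K\cap G=G_{x_0}D$, hence $a^{-1}(K\cap G)a=G_yD$. No point $z$ of $x\cdot G_y$
equals $y$. Applying (\ref{two-trans}) to each of them we obtain
$(x\cdot G_yD)\setminus\{y\}=x\cdot G_yD_y=x\cdot G_y$.

(b) By Lemma~\ref{K} we have $a,g\in K\cap G$ and $x_0\cdot(K\cap G)=Y$. Now use (a) and
Proposition~\ref{trans}(b).
\end{proof}

For $G=\Aut(\mfa)$ the theorem says that two sectors $x_0\cdot g$ and $x_0\cdot g'$, both different from
$y$, have the same classes iff $Kga^{-1}K=Kg'a^{-1}K$. By Proposition~\ref{aut}(b), this condition involves
only the symplectic maps and the characters of $g$, $g'$ and $a$.

\section{Backgrounds and velocity superselection in QED}\label{sec-qed}

\subsection{The model}

We use the model of \cite[Section 4.1]{CD19}. It describes a spinless electron with the Hamiltonian
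$\frac12(-i\nabla+\tilde\al^{1/2}A)^2+H_{\mathrm{ph}}$, an ultraviolet cut-off $\kappa$ and a small
coupling constant $\tilde\al>0$. For total momenta in $\mcS:=\{P\in\mathbb{R}^3\,|\,|P|<1/3\}$, the ground
states of the infrared regularized fiber Hamiltonians converge to pure states $\om_P$ on $\mfa$ as the
regularization is removed. Let $E_P$ be the bottom of the spectrum at momentum $P$, let $P_{\mathrm{tr}}$
be the transverse projection, and put $\hat k=k/|k|$ and
\[
v_P(k):=\tilde\al^{1/2}\,\frac{1_{[0,\kappa]}(|k|)}{|k|^{3/2}}\,
P_{\mathrm{tr}}\frac{\nabla E_P}{1-\hat k\cdot\nabla E_P},\qquad (v_P,f):=\mathrm{Im}\lan v_P,f\ran .
\]
We need only the following facts from \cite[Section 4.1, Proposition 4.4 and the proof of Theorem 4.5]{CD19},
which build on \cite{CFP09}:
\begin{itemize}
\item The functions $v_P$ are real-valued and square-integrable outside any neighbourhood of zero.
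Moreover, $v_0=0$, and $v_P\notin\mfh$ for $P\ne0$.
\item The sectors $x_P:=[\om_P]$, $P\in\mcS$, are pairwise distinct, and $x_P=x_0\cdot\al_{v_P}$.
\end{itemize}
In particular $\al_{v_P}\in D$, and for $P=0$ we recover the vacuum sector. By the
\emph{Kraus-Polley-Reents map} we mean the map $T\in\Sp(\mcL)$ of \cite[Definition 5.1]{CD19}. It differs
from the identity by an operator of finite rank on each $\mfh_m$, so it belongs to $\Spc(\mcL)$.

\subsection{Arbitrary backgrounds}

\begin{theorem}\label{qed}
Let $G=\Aut(\mfa)$, or more generally $D\subset G\subset\Aut(\mfa)$, and let $a\in G$ be any background.
\begin{enumerate}
\item[(a)] For $P\ne P'$ in $\mcS$ the following are equivalent:
\[
\text{(i) }\ \cc{x_P}=\cc{x_{P'}};\qquad \text{(ii) }\ \scc{x_P}=\scc{x_{P'}};\qquad
\text{(iii) }\ x_0\cdot a\notin\{x_P,x_{P'}\}.
\]
\item[(b)] If $a=\al_T$, where $T$ is the Kraus-Polley-Reents map, then for all $P\in\mcS$
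\[
\cc{x_P}=\scc{x_P}=(x_P\cdot D)\setminus\{x_0\cdot a\}=Y\setminus\{x_0\cdot a\}.
\]
If $a$ is unitarily implemented in $\pi_0$, the same formula holds for all $P\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Conditions (i) and (ii) are equivalent by Lemma~\ref{cosets}(a). If (iii) fails, then one of the two
classes in (ii) is $\{x_0\cdot a\}$, while the other contains a different sector. If (iii) holds, then
$x_{P'}\in(x_P\cdot D)\setminus\{x_0\cdot a\}\subset\scc{x_P}$ by Theorem~\ref{main}(a). This gives (ii),
since the classes are orbits.

(b) In both cases $x_0\cdot a$ and $x_P$ lie in $Y$, by Lemma~\ref{K}. They are distinct. In the second
case this is clear, and in the first it follows from Remark~\ref{rem-linear} below. Now apply
Theorem~\ref{main}(b).
\end{proof}

The next lemma separates coherent sectors from those given by symplectic maps.

\begin{lemma}\label{parity}
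Let $T,M\in\Sp(\mcL)$ and $w\in\mcL^*$. If $\al_M\al_w$ fixes the sector $x_0\cdot\al_T$, then there is $C$
such that $|(w,f)|\le C\|Tf\|$ for all $f\in\mcL$.
\end{lemma}
\begin{proof}
The automorphism $\iota:W(f)\mapsto W(-f)$ fixes $x_0\cdot\al_T$ and commutes with $\al_M$. With
$g=\al_M\al_w$, it follows that $g^{-1}\iota g\iota=\al_{-2w}$ fixes this sector. So there is a unitary $U$
on $\mcF$ with $UW(Tf)U^*=e^{4i(w,f)}W(Tf)$. If the bound failed, there would be $f_n$ with
$\|Tf_n\|\to0$ and $(w,f_n)=\pi/4$. Taking strong limits would give $1=-1$.
\end{proof}

\begin{remark}\label{rem-linear}
If $x_0\cdot\al_T=x_P$, then $\al_T\al_{-v_P}$ fixes $x_0$, so $P=0$ by Lemma~\ref{parity}. Hence, by
Theorem~\ref{qed}(a), for $G=\Aut(\mfa)$ \emph{every} $\al_T$ which is not unitarily implemented in $\pi_0$
removes velocity superselection. The Kraus-Polley-Reents map is of this kind, because all $\al_{v_P}$ fix
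$x_0\cdot\al_T$ by \cite[Theorem 4.3]{CD19}, while they do not all fix $x_0$.
\end{remark}

\begin{remark}
The group $S$ of \cite{CD19} contains all $\al_{v_P}$ and consists of automorphisms $\al_v$ given by
real-valued functions $v$. For $P\neq0$ the sector $x_0\cdot\al_{iv_P}$ lies in $Y$. By Lemma~\ref{parity} it
is neither in $x_0\cdot S$ nor of the form $x_0\cdot\al_T$. So the inclusion in
\cite[Theorem 2.9(c)]{CD19} is strict in the situation of Theorem~\ref{qed}(b). It becomes an equality if
$S$ is replaced by $D$ and the background sector is deleted.
\end{remark}

\subsection{Smaller groups}

We turn to the whole range of groups allowed in \cite{CD19}. For infravacuum maps one has
$|(v_P,f)|\le C\|Tf\|$ by \cite[Theorem 4.3]{CD19}. Thus part (a) below contains
\cite[Theorem 4.5(b)]{CD19} and supplies a converse.

\begin{theorem}\label{small}
\begin{enumerate}
\item[(a)] Let $a=\al_T$, $T\in\Sp(\mcL)$, and $P\in\mcS$. The conjugate (equivalently, second conjugate)
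classes of $x_0$ and $x_P$ coincide for every group $G\supset\Gmin$ iff there is $C$ such that
\begin{equation}\label{bound}
|(v_P,f)|\le C(\|f\|+\|Tf\|),\qquad f\in\mcL.
\end{equation}
\item[(b)] Let $G\supset\Gmin$ and let $a\in G$ be unitarily implemented in $\pi_0$. Then the conjugate
and the second conjugate class of $x_P$ are independent of $P\in\mcS\setminus\{0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Suppose that the classes coincide for $G=\Gmin$. Then some $\al_M\al_w$ fixes $x_0\cdot\al_T$ and maps
$x_0$ to $x_P$. The latter means that $\al_M\al_{w-v_P}$ fixes $x_0$. Lemma~\ref{parity} bounds $(w,f)$ by
$C\|Tf\|$ and $(w-v_P,f)$ by $C\|f\|$. This gives (\ref{bound}).

Conversely, by (\ref{bound}) the map $f\oplus Tf\mapsto(v_P,f)$ extends to a bounded real-linear functional
on $\mfh\oplus\mfh$. So $(v_P,f)=\si(h_1,f)+\si(h_2,Tf)$ for some $h_1,h_2\in\mfh$. Put
$(w,f):=\si(h_2,Tf)$. Then $W(h_2)$ implements $\al_w$ in $\pi_0\circ\al_T$, and $W(h_1)$ implements
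$\al_{v_P-w}$ in $\pi_0$. Thus $\al_w\in\Gmin$ fixes $x_0\cdot\al_T$ and maps $x_0$ to $x_P$.

(b) For $P\ne0$ choose radii $\infty=r_0>r_1>\dots$, tending to zero, such that the restriction of $v_P$ to
each shell $r_n<|k|\le r_{n-1}$ has norm one. Do the same for $P'\ne0$. Choose a unitary $M$ on $\mfh$ which,
for every $n$, maps the subspace of the $n$-th shell of $P'$ onto that of $P$, and the $n$-th piece of
$v_{P'}$ to that of $v_P$. Then $M\mcL=\mcL$ and $(v_P,Mf)=(v_{P'},f)$. Hence $\al_M\in\Gmin$ fixes
$x_0=x_0\cdot a$ and maps $x_P$ to $x_{P'}$.
\end{proof}

The dependence on the group is real. Let $T(f_1+if_2)=2f_1+\frac i2f_2$ for real-valued $f_1,f_2$. Then
(\ref{bound}) fails for $P\ne0$, so the classes of $x_0$ and $x_P$ differ for $G=\Gmin$. For $G=\Aut(\mfa)$
they coincide, because $x_0\cdot\al_T\notin Y$.

\section{Automorphisms of the CCR algebra}\label{sec-aut}

This section contains the proof of Proposition~\ref{aut}.

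\begin{proof}[Proof of Proposition~\ref{aut}(a)]
We have $\si(Tf,h)=\si(f,T^{-1}h)$ for $h$ in the dense subspace $\mcL$. So $T:\mfh_m\to\mfh$ has a closed
graph and is bounded. The closed real subspaces $\mfh_m\cap T^{-1}\mfh_k$, $k\ge1$, cover $\mfh_m$. By
Baire's theorem one of them equals $\mfh_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{aut}(b)]
Fix $\theta\in\Aut(\mfa)$.

\emph{Step 1: A separable subalgebra.} Each element of $\mfa$ lies in the closed span of countably many Weyl
operators. Start from a countable dense subgroup of $\mcL$ and enlarge it repeatedly, so as to accommodate
the images of its Weyl operators under $\theta^{\pm1}$. This produces a countable dense subgroup
$\Gamma\subset\mcL$ such that $\mfb:=C^*(W(f)\,|\,f\in\Gamma)$ satisfies $\theta(\mfb)=\mfb$. An element
$A\in\mfa$ commuting with $\mfb$ is central, by continuity of $f\mapsto\ga_f(A)$, and therefore a scalar.

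We claim that for each $f\in\mcL$
\begin{equation}\label{normalizer}
\theta(W(f))=uW(h)\quad\text{for some unitary }u\in\mfb\text{ and some }h\in\mcL.
\end{equation}
The argument is the usual one for normalizers in crossed products by outer actions, cf.\ \cite{CS19}.
Averaging $\al_\chi$ over the compact group of characters which are trivial on $\Gamma$ gives a
$\tau$-preserving conditional expectation $\mathbb{E}:\mfa\to\mfb$. The unitary $U:=\theta(W(f))$ normalizes
$\mfb$. As $\tau(UU^*)=1$, there is $h$ with $\tau(UW(h)^*)\ne0$, and then $Z:=\mathbb{E}(UW(h)^*)\ne0$.
For $B\in\mfb$ we have
\[
UBU^*Z=\mathbb{E}(UBW(h)^*)=Z\ga_h(B).
\]
So $U^*ZW(h)$ commutes with $\mfb$ and is a non-zero scalar. This proves (\ref{normalizer}).

\emph{Step 2: Automatic continuity.} Fix $m$. Let $\mathcal{P}_k$ be the set of triples $(f,h,u)$, with
$f\in\mfh_m$, $h\in\mfh_k$ and $u\in\mfb$ unitary, such that
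\[
\theta\,\ga_f\,\theta^{-1}=\Ad u\circ\ga_h.
\]
Equivalently, $\theta(W(f))$ equals $uW(h)$ up to a phase. The displayed condition is closed in the product
of the norm topologies. With the multiplication $(f,h,u)(f',h',u')=(f+f',h+h',u\ga_h(u'))$, the set
$\mathcal{P}_k$ is therefore a Polish group. By (\ref{normalizer}), the images of the homomorphisms
$\mathcal{P}_k\ni(f,h,u)\mapsto f$ cover $\mfh_m$, so one of them is non-meagre. A continuous homomorphism of
Polish groups with non-meagre image is open \cite[Theorem 1.2.6]{BK96}. Hence there is $k$ with the following
property. For any $\eps>0$, all sufficiently small $f\in\mfh_m$ satisfy
\begin{equation}\label{near}
\theta(W(f))=c\,u\,W(h)\quad\text{with}\quad|c|=1,\quad\|u-1\|<\eps,\quad h\in\mfh_k,\quad\|h\|<\eps.
\end{equation}

\emph{Step 3: The affine part.} For unitaries with $\|u-1\|<1$ put $\Delta(u):=\tau(\log u)$, as in
\cite{HS84}. If $\|u-1\|,\|u'-1\|<1/2$, then $\Delta(uu')=\Delta(u)+\Delta(u')$, as one sees by
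differentiating $t\mapsto\Delta(u^tu'^t)$. Call an expression $cuW(h)$ \emph{normalized} if $|c|=1$,
$h\in\mcL$, and $u\in\mfa$ is a unitary with $\|u-1\|<1/2$ and $\Delta(u)=0$. A unitary has at most one
normalized expression. Indeed, if $cuW(h)=c'u'W(h')$, then $u'^*u$ is a multiple of $W(h'-h)$ with non-zero
trace. So $h=h'$, and $u'^*u$ is a scalar on which $\Delta$ vanishes, that is, $u=u'$.

Replacing $u$ by $e^{-\Delta(u)}u$ in (\ref{near}), we obtain normalized expressions
$\theta(W(f))=\chi(f)w_fW(Tf)$ for small $f\in\mfh_m$. Here $w_f\to1$, and $Tf\to0$ in $\mfh_k$, as $f\to0$.
The Weyl relations and uniqueness give, for small $f,f'\in\mfh_m$,
\[
T(f+f')=Tf+Tf',\qquad \chi(f)\chi(f')e^{-i\si(Tf,Tf')}=\chi(f+f')e^{-i\si(f,f')}.
\]
Exchanging $f$ and $f'$ shows that $\si(Tf,Tf')-\si(f,f')\in\pi\mathbb{Z}$. For small $f,f'$ this difference
must vanish, and then $\chi(f+f')=\chi(f)\chi(f')$. The formulas $Tf:=nT(f/n)$ and $\chi(f):=\chi(f/n)^n$,
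with $n$ large, extend $T$ to a bounded real-linear map $\mfh_m\to\mfh_k$ preserving $\si$, and $\chi$ to a
character of $\mfh_m$. By uniqueness these extensions are compatible for different $m$. So $T$ and $\chi$ are
defined on $\mcL$, and
\begin{equation}\label{affine}
\|\theta(W(f_n))-\chi(f_n)W(Tf_n)\|\to0\quad\text{for every norm null sequence }f_n.
\end{equation}

Let $T'$ be the corresponding map for $\theta^{-1}$. By (\ref{affine}), for small $f\in\mfh_m$ the operator
$W(f)$ is at distance less than one from a multiple of $W(T'Tf)$. Using $\tau$ we get $T'Tf=f$. Thus $T'T=1$,
and likewise $TT'=1$, so $T\in\Sp(\mcL)$. With $\al:=\al_T\al_\chi$, relation (\ref{affine}) says that
$\al^{-1}\theta\in D$. Finally, $p_{\al^{-1}\be\al}(f)=p_\be(Tf)$, so by part (a) all automorphisms of the form
$\al_T\al_\chi$ normalize $D$. Both assertions follow.
\end{proof}

The proof of part (c) is a gliding hump argument, in the spirit of Pitt's theorem on the compactness of
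operators from $\ell^2$ to $\ell^1$. A sum of $l$ almost orthogonal test functions has norm of order
$\sqrt l$, whereas the spectral phases of the corresponding unitaries $u_f$ add up linearly.

\begin{proof}[Proof of Proposition~\ref{aut}(c)]
Suppose that $f_n\in\mfh_m$ tends weakly to zero, $\|f_n\|\le C$ and $p_\be(f_n)\ge c>0$. Choose $r>0$ such
that $p_\be\le1$ on the ball of radius $r$ in $\mfh_m$. Fix an integer $j>C/r$ and put $h_n:=f_n/j$,
$z_n:=u_{h_n}$. Then $z_n$ is a central sequence, being a product of two such sequences. By subadditivity,
$c/j\le\|z_n-1\|\le1$.

Choose $\lambda_n$ in the spectrum of $z_n$ with $|\lambda_n-1|=\|z_n-1\|$, and a state $\varphi_n$ with
$\varphi_n(z_n)=\lambda_n$. Since $|\lambda_n|=1$, we have $\varphi_n(Az_n)=\lambda_n\varphi_n(A)$ for all
$A\in\mfa$. Limits below are taken along a free ultrafilter. Let $\varphi$ be the weak$^*$ limit of
$\varphi_n$ and $e^{i\vartheta}$ the limit of $\lambda_n$, where $c/j\le|\vartheta|\le\pi/3$.

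For $s>0$ let $\Sigma(s)\subset\mathbb{C}$ be the closure of
$\{\psi(u_f)\,|\,\psi\text{ a state},\ f\in\mfh_m,\ \|f\|^2<s\}$. We claim that
\begin{equation}\label{hump}
e^{i\vartheta}\Sigma(s)\subset\Sigma(s+C^2/j^2).
\end{equation}
The GNS representation of $\varphi$ is faithful, as $\mfa$ is simple. So the states which are finite sums
$\psi=\sum_\nu\varphi(B_\nu^*\,\cdot\,B_\nu)$ are weak$^*$ dense in the state space. For such $\psi$ put
$\psi_n:=\sum_\nu\varphi_n(B_\nu^*\,\cdot\,B_\nu)$. Then $\psi_n(1)\to1$. Centrality of $z_n$ and the relation
$u_{f+h_n}=u_f\ga_f(z_n)$ give $\psi_n(u_{f+h_n})\to e^{i\vartheta}\psi(u_f)$. Moreover,
$\lim\|f+h_n\|^2\le\|f\|^2+C^2/j^2$. This proves (\ref{hump}).

As $1\in\Sigma(s)$ for all $s>0$, we get $e^{il\vartheta}\in\Sigma(r^2)$ for all integers
$0\le l<r^2j^2/C^2$. By the choice of $r$, this implies $|e^{il\vartheta}-1|\le1$. Since
$|\vartheta|\le\pi/3$, induction on $l$ gives $l|\vartheta|\le\pi/3$ in the same range. Hence
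$(r^2j^2/C^2-1)\,c/j\le\pi/3$, which is false for large $j$.
\end{proof}

\section{Proof of transitivity}\label{sec-trans}

Here we prove Proposition~\ref{trans}. We introduce a distance between pure states and show that the sectors
$x_0$ and $x_0\cdot\theta$ lie in each other's closure. Then we show that nearby states of one sector are
connected, up to a small error, by almost central unitaries which hardly affect a given state of another
sector. The automorphism $\be$ is built from infinite products of such unitaries.

\subsection{A distance between pure states}

Let $B_m$ be the closed ball of radius $m$ in $\mfh_m$. For representations $\pi,\pi'$ of $\mfa$ and a bounded
operator $X:\hil_\pi\to\hil_{\pi'}$ we put
\[
|X|_m:=\sup_{f\in B_m}\|\pi'(W(f))X-X\pi(W(f))\|,\qquad |X|:=\sum_{m\ge1}2^{-m}|X|_m.
\]
For operators on $\mcF$, and in particular for elements of $\mfa$, we take $\pi=\pi'=\pi_0$ unless stated
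otherwise. We have $|X|\le2\|X\|$, $|X^*|=|X|$ and $|XX'|\le|X|\,\|X'\|+\|X\|\,|X'|$. For self-adjoint $X$ we
have $|e^{iX}|\le|X|$, and for contractions $|X|\le|X|_m+2^{1-m}$. Approximation by finite linear combinations
of Weyl operators gives the following:
\begin{itemize}
\item[($*$)] For every norm compact $\mathcal{Q}\subset\mfa$ and $\eps>0$ there is $\de>0$, independent of
$\pi,\pi'$, such that $\|X\|\le1$ and $|X|<\de$ imply $\|\pi'(A)X-X\pi(A)\|<\eps$ for all $A\in\mathcal{Q}$.
\end{itemize}
For pure states with GNS triples $(\pi_\om,\hil_\om,\Omega_\om)$ we define
\[
d(\om,\om'):=\inf\{\,|X|\ \big|\ X:\hil_\om\to\hil_{\om'},\ \|X\|\le1,\ X\Omega_\om=\Omega_{\om'}\,\}.
\]
Any such $X$ also satisfies $X^*\Omega_{\om'}=\Omega_\om$. It follows that $d$ is symmetric, obeys the triangle
inequality, and satisfies
\begin{equation}\label{weakstar}
|\om(W(f))-\om'(W(f))|\le2^md(\om,\om'),\qquad f\in B_m.
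\end{equation}
For unit vectors $\xi,\xi'$ in one irreducible representation there is a unitary $X$ with $X\xi=\xi'$ and
$\|X-1\|=\|\xi-\xi'\|$. So the corresponding vector states obey
\begin{equation}\label{vectors}
d(\om_\xi,\om_{\xi'})\le2\|\xi-\xi'\|.
\end{equation}

\begin{lemma}\label{uniform}
Let $\theta\in\Aut(\mfa)$. The map $\om\mapsto\om\circ\theta$ is uniformly continuous with respect to $d$.
Moreover, for each $\eps>0$ there is $\de>0$ such that $|\theta^{-1}(u)|<\eps$ for all unitaries $u\in\mfa$ with
$|u|<\de$.
\end{lemma}
\begin{proof}
Write $\theta=\be\al_T\al_\chi$, so that $\theta(W(f))=\chi(f)u_{Tf}W(Tf)$. Given $m$, choose $l$ with
$TB_m\subset B_l$. By (\ref{cocycle}) and Proposition~\ref{aut}(c), the map $f\mapsto u_f$ is weak-to-norm
continuous on the weakly compact metrizable set $B_l$. Hence $\theta(W(B_m))\subset\mathcal{Q}\,W(B_l)$ for a
norm compact set $\mathcal{Q}$ of unitaries. Now ($*$) shows that for each $\eps>0$ there is $\de>0$ such that a
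contraction with $|X|<\de$ relative to $(\pi,\pi')$ has $|X|<\eps$ relative to
$(\pi\circ\theta,\pi'\circ\theta)$. This contains both assertions.
\end{proof}

\subsection{Approximation by Fock states}

\begin{lemma}\label{dense}
Let $\theta\in D$, or $\theta=\al_T$ with $T\in\Spc(\mcL)$. Then each of the sectors $x_0$ and $x_0\cdot\theta$
is contained in the $d$-closure of the other.
\end{lemma}
\begin{proof}
It suffices to show that $\om_0\circ\theta$ lies in the closure of $x_0$. Indeed, by Lemma~\ref{uniform} this
closure is invariant under inner automorphisms, so it then contains $x_0\cdot\theta$. Applying this to
$\theta^{-1}$ and acting with $\theta$ gives the other inclusion. So, for fixed $m$, we need a contraction $X$
on $\mcF$ with $\|X\Omega\|=1$ for which
\begin{equation}\label{goal}
\sup_{f\in B_m}\|W(f)X-X\theta(W(f))\|
\end{equation}
is arbitrarily small. Let $0<\eps<1$.

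\emph{The case $\theta=\be\in D$.} We combine a F{\o}lner function with Fell's absorption trick. By
Proposition~\ref{aut}(c) there is a finite dimensional complex subspace $F\subset\mfh_m$ such that
$p_\be\le\eps$ on $B_m\cap F^\perp$. Choose a unit vector $\phi\in L^2(F)$ with
$\|\phi(\,\cdot-f)-\phi\|\le\eps$ for all $f\in F\cap B_m$. Decompose $f\in\mfh_m$ as $f_1+f_2$ with $f_1\in F$
and $f_2\perp F$. Define an isometry $Z:\mcF\to L^2(F;\mcF)$ and a Weyl system over $\mfh_m$ on $L^2(F;\mcF)$ by
\[
(Z\psi)(h):=\phi(h)u_h^*\psi,\qquad(\tilde W(f)\Psi)(h):=W(f)\Psi(h-f_1).
\]
By (\ref{cocycle}) we have $W(f)u_h^*=u_{f+h}^*\be(W(f))$, and therefore
\[
(\tilde W(f)Z\psi)(h)=\phi(h-f_1)\,u_{h+f_2}^*\,\be(W(f))\psi.
\]
For $f\in B_m$ we have $\|u_{h+f_2}-u_h\|\le\eps$, so $\|\tilde W(f)Z-Z\be(W(f))\|\le2\eps$.
Lemma~\ref{embed} provides an isometry $V:L^2(F;\mcF)\to\mcF$ with $V\tilde W(f)=W(f)V$. For $X:=VZ$ the
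quantity (\ref{goal}) is at most $2\eps$.

\emph{The case $\theta=\al_T$.} Let $T\mfh_m\subset\mfh_k$, and let $C$ be the norm of $T$ on $\mfh_m$. Choose a
finite dimensional complex subspace $F\subset\mfh_m$ such that $T_-$ has norm at most $\eps$ on
$E:=\mfh_m\ominus F$. By (\ref{Tpm}), the modulus of $T_+|_E$ lies between $1$ and $1+\eps$. The polar
decomposition thus gives a complex-linear isometry $J:E\to\mfh_k$ with $\|T|_E-J\|\le2\eps$.

For $f\in F$ and $e\in E$ we have $\si(Tf,Te)=0$, so $|\si(Tf,Je)|\le2\eps\|Tf\|\|e\|$. As $E$ is complex, this
gives $\|J^*Tf\|\le2\eps C\|f\|$. Pick a complex-linear isometry $J':E\to\mfh\ominus\mfh_k$. Then
$R:=1-JJ^*+J'J^*$ maps $\mfh_k$ isometrically into $\mfh\ominus JE$. Define $T':\mfh_m\to\mfh$ by $T':=J$ on $E$
and $T':=RT$ on $F$. This map preserves $\si$, and
\[
\|T'f-Tf\|\le(2+4C)\eps\|f\|,\qquad f\in\mfh_m.
\]
Lemma~\ref{embed} applies to $\tilde W(f):=W(T'f)$. It gives an isometry $V$ on $\mcF$ with $VW(T'f)=W(f)V$.
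Let $N$ be the number operator and put $X:=V(1-\eps)^N$. Then $\|X\Omega\|=1$. By Lemma~\ref{damping}, the
quantity (\ref{goal}) is at most $2m(2+5C)\sqrt\eps$.
\end{proof}

\subsection{Almost central unitaries}

The next lemma is a Kaplansky density theorem which preserves the seminorm $|\cdot|$.

\begin{lemma}\label{kaplansky}
Let $\pi$ be an irreducible representation of $\mfa$ which is not equivalent to $\pi_0$. Let $\mcC_\eps$ be the
weak operator closure of $\{A\oplus\pi(A)\,|\,A\in\mfa,\ \|A\|\le1,\ |A|<\eps\}$. Then $X\oplus0\in\mcC_\eps$ for
every contraction $X$ on $\mcF$ with $|X|<\eps$.
\end{lemma}
\begin{proof}
The sets $\mcC_\eps$ are convex and weakly compact. By separate weak continuity of the product,
$\mcC_\eps\mcC_{\eps'}\subset\mcC_{\eps+\eps'}$.

Call a finite dimensional complex subspace $F\subset\mcL$ \emph{adapted} if its orthogonal projection $\Pi_F$
commutes with the projections onto all $\mfh_m$. Then $\Pi_FB_m\subset B_m$. Every finite subset of $\mcL$ lies
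in an adapted subspace. We regard operators on $\mcF(F)$ as operators on $\mcF=\mcF(F)\otimes\mcF(F^\perp)$, and
write $N_F$ for the number operator of $\mcF(F)$. Recall that $\pi$ is regular if all the groups
$t\mapsto\pi(W(tf))$ are weakly continuous. In this case the Stone-von Neumann theorem gives a normal
representation $X\mapsto X^\pi$ of $B(\mcF(F))$ with $W(f)^\pi=\pi(W(f))$ for $f\in F$, and a corresponding
number operator $N_F^\pi$.

\emph{Step 1.} Let $X$ be a compact contraction on $\mcF(F)$ with $|X|<\eps$. Then $X\oplus X'\in\mcC_\eps$ for
some $X'$, and for regular $\pi$ one can take $X'=X^\pi$. To see this, we may assume by norm approximation that
$X=W(\phi)$ as in Lemma~\ref{riemann}, with $\|X\|<1$. The Riemann sums $A_n(\phi)$ of that lemma eventually
satisfy $\|A_n(\phi)\|\le1$ and $|A_n(\phi)|<\eps$. They converge strongly to $X$ on $\mcF$, and to $X^\pi$ in a
regular representation $\pi$. For other $\pi$ we take a weak cluster point.

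\emph{Step 2.} Let $X$ be any contraction on $\mcF$ with $|X|<\eps$. Again $X\oplus X'\in\mcC_\eps$ for some
$X'$. Indeed, let $X_F\in B(\mcF(F))$ be the compression of $X$ to $\mcF(F)\otimes\Omega$. The commutator
$[W(f),X_F]$ has the same norm as $[W(\Pi_Ff),X_F]=[W(\Pi_Ff),X]_F$. So $|X_F|\le|X|$ for adapted $F$.
Moreover, $X_F\to X$ and $X_F^*\to X^*$ strongly as $\Pi_F$ increases to $1$. For $0<q<1$ the operator
$q^{N_F}X_F$ is compact on $\mcF(F)$, and Lemma~\ref{damping} gives
\begin{equation}\label{qN}
|q^{N_F}|\le4\sqrt{1-q}.
\end{equation}
Apply Step 1 to $q^{N_F}X_F$, let $q\to1$, and then let $F$ increase. The claim follows from the compactness of
$\mcC_\eps$.

\emph{Step 3.} We show that $1\oplus0$ belongs to $\mcC:=\bigcap_{\eps>0}\mcC_\eps$.

Suppose first that $\pi$ is regular. For $4\sqrt{1-q}<\eps$, the operators $q^{N_F}\oplus q^{N_F^\pi}$ belong to
$\mcC_\eps$ by Step 1 and (\ref{qN}). Along the net of adapted subspaces they decrease to an operator
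$q^N\oplus Q\in\mcC_\eps$. Now $Q$ commutes with each $N_F^\pi$, and $0\le Q\le q^{N_F^\pi}$. So every vector
$\zeta$ in the range of $Q$ satisfies $\sup_F\|(N_F^\pi)^{1/2}\zeta\|<\infty$. A regular representation which has
a cyclic vector with this property is normal with respect to the Fock representation. This is the number operator
criterion of \cite{DDR66}, see \cite[Theorem 5.2.14]{BR97}. As $\pi$ is irreducible and inequivalent to $\pi_0$,
we conclude that $Q=0$. Letting $q\to1$ gives $1\oplus0\in\mcC_\eps$.

If $\pi$ is not regular, there are $f\in\mcL$ and $t_n\to0$ such that $\pi(W(t_nf))$ has a weak cluster point
different from $1$. Since $W(t_nf)$ is a central sequence, this cluster point is a scalar $c\neq1$ with
$|c|\le1$. We have $|W(t_nf)|\to0$, and $W(t_nf)\to1$ strongly on $\mcF$. So $1\oplus c\in\mcC$. The set $\mcC$ is
a closed convex semigroup containing $1\oplus1$. Therefore it contains
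$\lim_{l\to\infty}1\oplus\big(\frac{1+c}2\big)^l=1\oplus0$.

To conclude, apply Step 2 with some $\eps'\in(|X|,\eps)$ and multiply by $1\oplus0\in\mcC_{\eps-\eps'}$.
\end{proof}

\begin{lemma}\label{local}
Let $x\in x_0\cdot\Aut(\mfa)$. For every $\eps>0$ there is $\de>0$ with the following property. Let
$\om_1,\om_2\in x$ satisfy $d(\om_1,\om_2)<\de$, let $\eta\notin x$ be a pure state, and let $\de'>0$. Then there
is a unitary $u\in\mfa$ with
\[
|u|<\eps,\qquad d(\om_1\circ\Ad u,\om_2)<\de',\qquad\|\eta\circ\Ad u-\eta\|<\de'.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{uniform} the statement is invariant under automorphisms. So we may assume $x=x_0$, and we take
$\de=\eps/4$. The states are given by unit vectors $\xi_1,\xi_2\in\mcF$, and there is a contraction $X$ with
$X\xi_1=\xi_2$, $X^*\xi_2=\xi_1$ and $|X|<\de$.

Choose increasing adapted subspaces $F_n\subset\mfh_n$ with dense union, and put $X_n:=X_{F_n}$ as in the
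previous proof. Choose unit vectors $e_n\perp\mfh_n$, and let $b_n$ act as $|e_n\ran\lan\Omega|$ on the tensor
factor $\mcF(\mathbb{C}e_n)$ of $\mcF$. Then $b_n$ commutes with $X_n$ and $X_n^*$, $b_n^2=0$ and
$|b_n|\le2^{1-n}$. Furthermore, $b_n^*b_n\to1$ and $b_n^*\to0$ strongly. Consider the self-adjoint contractions
\[
H_n:=b_n+b_n^*,\qquad H_n':=X_nb_n^*+X_n^*b_n.
\]
Up to errors which tend to zero in norm, $H_n$ exchanges $\xi_1$ with $b_n\xi_1$, and $H_n'$ exchanges $b_n\xi_1$
with $\xi_2$. Hence
\[
e^{-i\pi H_n'/2}e^{i\pi H_n/2}\xi_1\to\xi_2,\qquad\text{while}\qquad\limsup_n\,(|H_n|+|H_n'|)\le2|X|<2\de.
\]

Fix a large $n$. We use Lemma~\ref{kaplansky}, take real parts, and recall that convex sets have the same weak
and strong closures. This yields self-adjoint contractions $A,A'\in\mfa$ with $|A|+|A'|<2\de$, such that
$A\oplus\pi_\eta(A)$ and $A'\oplus\pi_\eta(A')$ are as close as we wish to $H_n\oplus0$ and $H_n'\oplus0$ in the
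strong topology. Put $u^*:=e^{-i\pi A'/2}e^{i\pi A/2}$. Then $|u|<\pi\de<\eps$. Exponentials and products are
strongly continuous on bounded sets, so $\|u^*\xi_1-\xi_2\|$ and $\|\pi_\eta(u^*)\Omega_\eta-\Omega_\eta\|$ can be
made arbitrarily small. In view of (\ref{vectors}), this proves the lemma.
\end{proof}

\subsection{Construction of the automorphism}

The following lemma is the scheme of \cite{Po67,FKK01}, with the seminorm $|\cdot|$ in place of finite subsets of
the algebra.

\begin{lemma}\label{backforth}
Let $x,x'$ be sectors and let $\rho\ge0$ be a function on $x\times x'$ with $\inf\rho=0$. Suppose that
$\rho(\om_n,\om_n')\to0$ implies $\om_n-\om_n'\to0$ in the weak$^*$ topology. Suppose also that for every
$\eps>0$ there is $\de(\eps)>0$ such that, whenever $\rho(\om,\om')<\de(\eps)$ and $\de'>0$, there are unitaries
$u,u'\in\mfa$ with
\[
|u|,|u'|<\eps,\qquad\rho(\om\circ\Ad u,\om')<\de',\qquad\rho(\om,\om'\circ\Ad u')<\de'.
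\]
Then $x'=x\cdot\be$ for some $\be\in D$. If, for a fixed pure state $\eta$, the unitaries can always be chosen so
that also $\|\eta\circ\Ad u-\eta\|<\de'$ and $\|\eta\circ\Ad u'-\eta\|<\de'$, then $\be$ can be chosen to fix
$[\eta]$.
\end{lemma}
\begin{proof}
For a unitary $U\in\mfa$ and $n\ge1$, use ($*$) to choose $\eps_n(U)\in(0,2^{-n})$ such that all unitaries with
$|u|<\eps_n(U)$ satisfy $\|[u,U]\|<2^{-n}$. Put $\de_n(U):=\min\{\de(\eps_n(U)),2^{-n}\}$.

Choose $\om\in x$ and $\om'\in x'$ with $\rho(\om,\om')<\de_1(1)$, and put $U_0=U_0'=1$. Suppose that
$\rho(\om\circ\Ad U_{n-1},\om'\circ\Ad U_{n-1}')<\de_n(U_{n-1})$. By hypothesis we can choose first
$U_n=U_{n-1}u_n$, and then $U_n'=U_{n-1}'u_n'$, such that
\begin{align*}
|u_n|&<\eps_n(U_{n-1}),&\rho(\om\circ\Ad U_n,\om'\circ\Ad U_{n-1}')&<\de_n(U_{n-1}'),\\
|u_n'|&<\eps_n(U_{n-1}'),&\rho(\om\circ\Ad U_n,\om'\circ\Ad U_n')&<\de_{n+1}(U_n).
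\end{align*}
This continues the induction. For $f\in B_m$ we obtain
\begin{align*}
\|(\Ad U_n-\Ad U_{n-1})(W(f))\|&=\|[u_n,W(f)]\|\le2^{m-n},\\
\|(\Ad U_n^*-\Ad U_{n-1}^*)(W(f))\|&=\|[u_n,U_{n-1}^*W(f)U_{n-1}]\|\le(2^m+2)2^{-n}.
\end{align*}
So $\Ad U_n$ and $\Ad U_n^*$ converge pointwise on $\mfa$, and their limits are mutually inverse. Thus
$\be_1:=\lim\Ad U_n$ is an automorphism. The convergence is uniform on each $W(B_m)$ and $\Ad U_n\in D$, so
$\be_1\in D$. Likewise $\be_2:=\lim\Ad U_n'\in D$. By construction $\om\circ\be_1=\om'\circ\be_2$, and
$\be:=\be_1\be_2^{-1}$ maps $x$ to $x'$.

Under the additional hypothesis we arrange $\|\eta\circ\Ad u_n-\eta\|<2^{-n}$, and the same for $u_n'$. Then
$\|\eta\circ\be_j-\eta\|\le1$ for $j=1,2$. Inequivalent pure states are at distance two
\cite[Section 10.3]{KR86}, so $\be_1$ and $\be_2$ fix $[\eta]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trans}(a)]
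We apply Lemma~\ref{backforth} with $x=x_0$, $x'=x_0\cdot\theta$, $\rho=d$ and some $\eta\in y$. Its first two
hypotheses follow from Lemma~\ref{dense} and (\ref{weakstar}). Given $\eps$, choose $\de$ as in Lemma~\ref{local}
for both $x$ and $x'$. Let $d(\om,\om')<\de/2$ and $\de'>0$. By Lemma~\ref{dense} there is $\om_2\in x$ with
$d(\om_2,\om')<\min\{\de,\de'\}/2$. Then $d(\om,\om_2)<\de$, and Lemma~\ref{local}, applied with $\de'/2$,
provides the required $u$. The unitary $u'$ is found in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trans}(b)]
This is an adaptation of the argument of \cite{Po67,Ta70}. Let $x,x'$ be any two locally Fock sectors. We verify
the hypotheses of Lemma~\ref{backforth} for
\[
\rho(\om,\om'):=\sum_{m\ge1}2^{-m}\|(\om-\om')|_{\mfa_m}\|.
\]
The weak$^*$ condition is clear. Let $(\pi,\hil,\xi)$ be the GNS triple of $\om\in x$, and let $\om'\in x'$. For
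each $m$ we have $\hil=\mcF(\mfh_m)\otimes\mcK_m$, with $\mfa_m$ acting on the first factor. The algebra
$\mfa_m^{\mathrm{c}}$ generated by the $W(f)$ with $f\in\mcL$, $f\perp\mfh_m$, acts irreducibly on $\mcK_m$, and
this space is infinite dimensional. So, for any $k$, the density matrix of $\om'|_{\mfa_k}$ has a purification
$\zeta\in\hil$. It satisfies $\rho(\om_\zeta,\om')\le2^{1-k}$. In particular $\inf\rho=0$.

Now let $\rho(\om,\om')<2^{-m}s^2$, where $s>0$, and let $k\ge m$. The reduced density matrices of $\xi$ and
$\zeta$ on $\mcF(\mfh_m)$ differ by less than $s^2$ in trace norm. By Uhlmann's theorem \cite{Uh76}, the infimum
of $\|w\xi-\zeta\|^2$ over unitaries $w$ on $\mcK_m$ is their squared Bures distance. This is at most their trace
norm distance \cite{PS70}. By the Kaplansky density theorem for unitaries, there is therefore a unitary
$w\in\mfa_m^{\mathrm{c}}$ with $\|\pi(w)\xi-\zeta\|<s$.

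Next, $\zeta=e^{iH}\pi(w)\xi$ for a self-adjoint $H$ on $\hil$ with $\|H\|\le2s$. Approximate $H$ strongly by
$\pi(A)$, where $A=A^*\in\mfa$ and $\|A\|\le2s$, and put $u^*:=e^{iA}w$. Then $|u|\le4s+2^{1-m}$. By the choice of
$k$ and $A$, the quantity $\rho(\om\circ\Ad u,\om')$ can be made arbitrarily small. The unitary $u'$ is obtained
by symmetry. So we may take $\de(\eps)=2^{-m}s^2$, where $4s+2^{1-m}<\eps$. With $x=x_0$, Lemma~\ref{backforth}
gives the claim.
\end{proof}

\section{Conclusions}

We determined all conjugate and second conjugate classes of the photon CCR algebra, for every background and every
group containing the dressing automorphisms. For these groups the only obstruction to merging two electron sectors
is that one of them is the background sector. The class of the electron in the Kraus-Polley-Reents background
absorbs all other soft-photon clouds. It still distinguishes sectors with different asymptotics on weakly null
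sequences of test functions.

In particular, for $G=\Aut(\mfa)$ the merging of classes is not a special feature of infravacua. Their
regularizing property matters when the group is small, and condition (\ref{bound}) says exactly how much of it is
needed. For general groups between $\Gmin$ and $\Aut(\mfa)$ we have only Theorem~\ref{small}, and not a full list
of the classes. It would be interesting to compute the classes for groups selected by physical requirements, such
as the preservation of positivity of the energy.

The classes are by definition subsets of the orbit of the vacuum. We showed that this orbit contains all locally
Fock sectors. We do not know whether it contains all essentially Fock sectors. If it does, the reference to the
orbit can be dropped from the definition of $Y$.

\appendix
\section{Some auxiliary lemmas about Fock space}

\begin{lemma}\label{damping}
Let $0<q<1$ and $s:=\sqrt{1-q}$. For $f,f'\in\mfh$ and any closed complex subspace $F\subset\mfh$,
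\[
\|W(f')q^N-q^NW(f)\|\le2s\|f\|+2s^{-1}\|f'-f\|,\qquad\|[W(f),q^{N_F}]\|\le2s\|f\|.
\]
\end{lemma}
\begin{proof}
From $(n+1)q^{2n}\le\sum_{j\le n}q^j\le s^{-2}$ we see that $a^*(f)q^N$ and $a(f)q^N$ have norm at most
$s^{-1}\|f\|$. Hence $[a^*(f),q^N]=s^2a^*(f)q^N$ has norm at most $s\|f\|$, and so does its adjoint. With
$\Phi(f):=a^*(f)-a(f)$, the operator
\[
\Phi(f')q^N-q^N\Phi(f)=[\Phi(f),q^N]+\Phi(f'-f)q^N
\]
therefore has norm at most $2s\|f\|+2s^{-1}\|f'-f\|$. Integrating the derivative of
$t\mapsto W(tf')q^NW((1-t)f)$ between finite particle vectors gives the first bound. The second is the first one
on $\mcF(F)$, with both functions equal to $\Pi_Ff$.
\end{proof}

\begin{lemma}\label{embed}
Let $F\subset\mfh_m$ be a finite dimensional complex subspace and $E:=\mfh_m\ominus F$. Let $\tilde W$ be a
regular representation of the Weyl relations over $\mfh_m$ on a separable Hilbert space $\mcK$. Suppose that its
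restriction to $E$ is a multiple of the Fock representation over $E$. Then there is an isometry $V:\mcK\to\mcF$
with $V\tilde W(f)=W(f)V$ for all $f\in\mfh_m$.
\end{lemma}
\begin{proof}
Write $\mcK=\mcF(E)\otimes\mcK'$. The operators $\tilde W(f)$, $f\in F$, commute with $\tilde W(E)$, so they act on
$\mcK'$. By the Stone-von Neumann theorem $\mcK'=\mcF(F)\otimes\mcK''$, and thus
$\mcK=\mcF(\mfh_m)\otimes\mcK''$. It remains to embed the separable space $\mcK''$ into $\mcF(\mfh\ominus\mfh_m)$.
\end{proof}

\begin{lemma}\label{riemann}
Let $F\subset\mcL$ be a complex subspace of finite dimension $\nu$, identified with $\mathbb{R}^{2\nu}$. For
$\phi\in C_c(F)$ put
\[
W(\phi):=\int_F\phi(h)W(h)\,dh,\qquad A_n(\phi):=n^{-2\nu}\sum_{h\in n^{-1}\mathbb{Z}^{2\nu}}\phi(h)W(h)\in\mfa.
\]
The operators $W(\phi)$ are norm dense in the compact operators on $\mcF(F)$. Moreover,
$\limsup_n\|A_n(\phi)\|\le\|W(\phi)\|$ and $\limsup_n|A_n(\phi)|\le|W(\phi)|$.
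\end{lemma}
\begin{proof}
Equip $L^1(F)$ with the twisted convolution and the involution induced by the Weyl relations. In its integrated
form, the Stone-von Neumann theorem says that $\phi\mapsto W(\phi)$ identifies the enveloping $C^*$-algebra of
$L^1(F)$ with the compact operators on $\mcF(F)$. This gives the density statement.

The Riemann sums for the twisted convolution of two functions from $C_c(F)$ converge uniformly, with supports in a
fixed compact set. So $\phi\mapsto(A_n(\phi))_n$ is a $*$-homomorphism from $C_c(F)$ to the $C^*$-algebra
$\ell^\infty(\mathbb{N},\mfa)/c_0(\mathbb{N},\mfa)$. It is contractive for the $L^1$-norm, hence also for the
enveloping $C^*$-norm. This is the first inequality.

For the second, note that $\ga_f(A_n(\phi))-A_n(\phi)=A_n(\phi_f)$ with
$\phi_f:=(e^{-2i\si(f,\,\cdot\,)}-1)\phi$, and similarly for $W(\phi)$. The functions $\phi_f$, $f\in B_m$, are
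supported in a fixed compact set and form a totally bounded set in the supremum norm. So the first inequality gives
$\limsup_n|A_n(\phi)|_m\le|W(\phi)|_m$. As $\sup_n\|A_n(\phi)\|<\infty$, we can sum over $m$.
\end{proof}

\end{document}
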